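# In-Place AND Gates: Realizing *n*-bit Toffoli Gates on IBM Heavy-Hex Layouts with 6*n* − 11 Double-Qubit Gates

Claude

*Autonomous unpublished manuscript*

*Abstract*—The CALA-*n* library realizes *n*-bit AND gates on IBM heavy-hex layouts with $3n-6$ double-qubit gates, but only for $n\le5$ and only up to relative phases. We remove both restrictions, using a six-gate Clifford+T block that writes the AND of three qubits onto one of them. For every $n\ge3$, we obtain an *n*-bit AND gate with $3n-6$ double-qubit gates, and an exact *n*-bit Toffoli gate with $6n-11$ double-qubit gates and $\lfloor(n-1)/2\rfloor$ clean ancillas. These circuits need no SWAP gates and have the optimal depth $\Theta(\sqrt n)$. The Toffoli count is one above the best known count for all-to-all connectivity. With a single clean ancilla we use at most $8n-13$ double-qubit gates, improving the best previous count of $10n-22$ on this layout. We also prove that $3n-6$ is optimal for $n\le4$.

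**Keywords:** *Clifford+T gates, heavy-hex layout, IBM quantum computers, in-place AND, quantum cost, Toffoli gate*

## 1 INTRODUCTION

The *n*-bit Toffoli gate flips a target qubit when its $n-1$ controls are all $|1\rangle$. The *n*-bit AND gate is a weaker operation. It writes the conjunction of the controls onto a target prepared in $|0\rangle$, and it may leave relative phases and intermediate results for its inverse to remove later. On an IBM quantum processing unit (QPU), both must be built from single-qubit gates and one double-qubit native gate, such as ECR or CZ, acting on neighboring qubits. Double-qubit gates dominate the error, so their number is our main cost.

IBM QPUs use the heavy-hex layout, a honeycomb with a qubit on every vertex and on every edge. We call the vertex qubits "hubs" and the edge qubits "links". A hub is coupled to three links, and a link to two hubs. In particular, two qubits of degree three are never adjacent.

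Al-Bayaty, Song, and Perkowski [1] designed CALA-*n* for this layout. Its 3-, 4-, and 5-bit AND gates use 3, 6, and 9 ECR gates, and its authors tie any extension beyond five qubits to richer connectivity. A related construction [2] allows every $n$, but its size doubles with each control.

For the exact Toffoli gate without measurements, the best counts known to us are as follows.

1. With all-to-all connectivity, Maslov [3] uses $6n-12$ CX gates and $\lceil(n-3)/2\rceil$ clean ancillas. The one-ancilla circuit of Khattar and Gidney [4] has the same count (see [7]).
2. Satoh *et al.* [5] use $6n-11$ CX gates in a chain of 3-bit gates. For $n\ge5$ this chain needs adjacent qubits of degree three, so it does not fit the heavy-hex layout.
3. On a line, and hence on the heavy-hex layout, Zindorf and Bose [6] use about $12n$ CX gates with one borrowed ancilla. Ye and Palsberg [7] use $10n-22$ with one clean ancilla, for $n\ge5$.

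We show that the heavy-hex layout supports the count $6n-11$ for every $n$. Its overhead against the all-to-all record is therefore one gate, where earlier constructions pay an overhead linear in $n$. The new idea is to store each partial conjunction on a link that initially holds another control. One block then absorbs two controls and also delivers its result to the next hub, so no gate is spent on transport alone.

## 2 METHODOLOGY

As in [1], we choose the placement of the qubits and assume that the device is large enough. A clean ancilla starts in $|0\rangle$. Gate sequences in braces are applied from left to right, and the name of a qubit also denotes its Boolean value.

A "reflection" is a traceless Hermitian single-qubit unitary, i.e., a half-turn about an axis of the Bloch sphere. We use X, Z, and

$$H=\frac{X+Z}{\sqrt2},\qquad K=\frac{Y+Z}{\sqrt2},$$

which satisfy

$$HZH=X,\qquad KZK=Y,\qquad HYH=-Y. \tag{1}$$

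Let $C_a(\sigma)$ apply the reflection $\sigma$ to a target when $a=1$, and let $\bar C_a(\sigma)$ apply it when $a=0$. Each costs one double-qubit native gate. Since $H=RY(\frac\pi4)\,Z\,RY(-\frac\pi4)$ and $K=RX(-\frac\pi4)\,Z\,RX(\frac\pi4)$, a controlled H or K is a Clifford+T circuit of T-count two.

A circuit is "monomial" if it maps every basis state to a basis state times a phase. We use the standard cancellation of such phases [3, 8]. If $V|x\rangle=e^{i\varphi(x)}|\pi(x)\rangle$, then for any qubits $u$ and $v$,

$$V^\dagger\, CZ(u,v)\,V\,|x\rangle=(-1)^{\pi(x)_u\,\pi(x)_v}|x\rangle. \tag{2}$$

### 2.1 The 3-bit AND gate and its layout limit

For a target $t$ adjacent to $a$ and $b$, define

$$M=\{C_a(H),\ C_b(Z),\ C_a(H)\}.$$

The target receives I if $b=0$, Z if $(a,b)=(0,1)$, and X if $a=b=1$. Thus $M$ is monomial and maps $t\mapsto t\oplus ab$. This is the known Margolus gate [8], which agrees up to phases with the basic block of CALA-*n*.

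Trees of this gate cannot reach $3n-6$ for $n>5$. Consider a binary tree of $n-2$ gates $M$, laid out on distinct qubits, with results passed on directly or by CX copies. Each target except the root needs three neighbors, so it is a hub. At most two of the $n-3$ parent–child pairs involve the root. Every other pair consists of two hubs and needs a copy. The total is at least

$$3(n-2)+(n-5)=4n-11. \tag{3}$$

### 2.2 The in-place AND gate

Let $t$ be a hub with links $a$, $b$, and $c$. With $t$ as the target of all five gates, define

$$G=\{\bar C_c(H),\ \bar C_a(K),\ C_b(Z),\ \bar C_a(K),\ \bar C_c(H)\}.$$

If $b=0$, the remaining gates cancel in pairs. If $b=1$, they move the axis of the central Z gate according to Eq. (1). Table 1 lists all cases.

**Table 1.** Verification of the gate $G$.

| $b$ | $a$ | $c$ | Operation on $t$ | Is $t$ flipped? |
|:-:|:-:|:-:|:-:|:-:|
| 0 | any | any | $I$ | No |
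| 1 | 1 | 1 | $Z$ | No |
| 1 | 0 | 1 | $KZK=Y$ | Yes |
| 1 | 1 | 0 | $HZH=X$ | Yes |
| 1 | 0 | 0 | $HKZKH=-Y$ | Yes |

Hence $G$ is monomial and maps $t\mapsto t\oplus b\oplus abc$. One more CX gate removes the unwanted term $b$, and this gate may point in either direction:

$$F=\{G,\ CX(t\to b)\},\qquad F'=\{G,\ CX(b\to t)\}.$$

We have proved the following.

**Lemma 1.** *The gates $F$ and $F'$ are monomial, use six double-qubit gates, and have T-count eight. The gate $F'$ maps $t\mapsto t\oplus abc$ and preserves the links. If $t=0$, the gate $F$ preserves $a$ and $c$, and maps*

$$(t,\ b)\ \mapsto\ (b\oplus abc,\ \ abc). \tag{4}$$

The gate $F'$ has the function and cost of Maslov's relative-phase 4-bit Toffoli gate [3], which is also built by nested controlled conjugations. Its result stays on the hub, all of whose neighbors are occupied by controls. The gate $F$, which we call the "in-place AND gate", puts the result on a link, where the next hub can read it.

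### 2.3 The *n*-bit AND gates

A "hub tree" is a set of $m$ hubs that induces a tree in the honeycomb. It touches $3m-(m-1)=2m+1$ links. Choose a link touched by only one of these hubs, and call the two the "root link" and the "root hub". Every hub then has one outgoing link, toward the root, and two incoming links. The "tree circuit" is defined as follows.

**Step 1:** Place an input on every link and prepare every hub in $|0\rangle$.

**Step 2:** Visit the hubs from the leaves to the root. At each hub apply $F$, with $b$ on its outgoing link.

**Lemma 2.** *The tree circuit is monomial, uses $6m$ double-qubit gates, and leaves the AND of all $2m+1$ inputs on the root link. For every $m$, some hub tree gives depth $O(\sqrt m)$.*

*Proof.* When a hub is visited, it is still $|0\rangle$ and its outgoing link still holds its own input. By induction, each incoming link holds the AND of its own input and all inputs beyond it. Eq. (4) passes this property to the outgoing link.

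Hubs at equal distance from the root act on disjoint qubits, so the depth is proportional to the height of the tree. Label the honeycomb by pairs $(i,j)$, joining $(i,j)$ to $(i,j+1)$ always and to $(i+1,j)$ when $i+j$ is even. Let $L=\max(2,\lceil\sqrt m\rceil)$. In rows $0\le i\le2L-2$, select columns $0,\dots,L-1$ when $i$ is even, and columns $0,1$ when $i$ is odd.

Consecutive even rows are joined only by the path $(i,0),(i+1,0),(i+1,1),(i+2,1)$. The selected hubs therefore induce a tree. It has at least $L^2$ hubs, all within distance $5L$ of $(0,0)$. Keep the $m$ hubs nearest to $(0,0)$ in this tree, and take the root link toward $(0,-1)$. ∎

**Theorem 1.** *For every $n\ge3$, the heavy-hex layout admits a SWAP-free Clifford+T n-bit AND gate with $3n-6$ double-qubit gates, T-count $4n-8$, and $\lfloor(n-3)/2\rfloor$ ancillas.*

*Proof.* Use the tree circuit with $m=\lfloor(n-1)/2\rfloor$, and let the root hub be the target. If $n=2m+2$, replace $F$ by $F'$ at the root, for a total of $6m$ gates. If $n=2m+1$, leave the root link unused and apply $M$ at the root, for a total of $6m-3$ gates. Both totals equal $3n-6$. Every block has four T gates per three double-qubit gates, and the $m-1$ other hubs are the ancillas. ∎

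X gates on the controls and the target give the NAND, OR, NOR, implication, and inhibition gates at the same cost.

Unlike CALA-*n*, this circuit stores intermediate results on $m-1$ control qubits as well as on the ancillas. Its inverse restores all of them. If the controls are needed earlier, Eq. (4) shows that one $CX(t\to b)$ per non-root hub restores them. The total is then about $3.5n$, which is below Eq. (3) for $n\ge8$.

### 2.4 The exact *n*-bit gates

The gate $C^{n-1}Z$ negates $|1\cdots1\rangle$ and fixes all other basis states. Two H gates on any one of its qubits turn it into the Toffoli gate with that target, so it suffices to build $C^{n-1}Z$.

**Theorem 2.** *For every $n\ge3$, the heavy-hex layout admits an exact, SWAP-free Clifford+T n-bit Toffoli gate with $6n-11$ double-qubit gates and T-count $8n-16$. It uses $\lfloor(n-1)/2\rfloor$ clean ancillas and returns them to $|0\rangle$. Its depth is $O(\sqrt n)$, which is optimal up to a constant factor for unitary circuits on this layout.*

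*Proof.* Take a hub tree from Lemma 2 with $m=\lfloor(n-1)/2\rfloor$, and put an input on every link.

If $n=2m+2$, put the last input on the hub beyond the root link. Let $V$ be the tree circuit, and let $u,v$ be that hub and the root link.

If $n=2m+1$, let $V$ be the tree circuit with its last block replaced by $M$ on the two incoming links. Let $u,v$ be the root hub and the root link.

In both cases $V$ is monomial, with $3n-6$ double-qubit gates and T-count $4n-8$. The qubits $u$ and $v$ are adjacent, and after $V$ their product is the AND of all $n$ inputs. By Eq. (2), $\{V,CZ(u,v),V^\dagger\}$ implements $C^{n-1}Z$ and restores the ancillas. It uses $2(3n-6)+1$ double-qubit gates.

In depth $\delta$, only the $O(\delta^2)$ qubits within distance $\delta$ can influence the target. All $n$ inputs must do so, hence $\delta=\Omega(\sqrt n)$. ∎

For example, take the seven-qubit I-shape used in [1], with inputs on 61, 63, 72, 80, and 82. Apply $F$ at hub 62 with $b=72$, then $M$ at hub 81 with controls 72 and 80, then $CZ(81,82)$, and finally undo $M$ and $F$. This gives an exact 5-bit Toffoli gate with 19 ECR gates.

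The other controlled gates of the library follow in the same way. With the hubs along one row, the circuits above compute the AND of $k$ controls with $3(k-1)$ gates, next to an unused path. If a singly controlled $U$ costs $w$ gates on that path, then the exact $k$-controlled $U$ costs $6(k-1)+w$. We have $w=2$ for $\sqrt X$ and $\sqrt X^\dagger$ [8], and $w=8$ for the Fredkin gate on a path with the control at one end [9]. Thus the exact *n*-bit versions of all three gates cost $6n-10$.

### 2.5 The *n*-bit Toffoli gate with fewer ancillas

When ancillas are scarce, hubs can hold inputs too. We first test whether these hubs are all 1. If they are, their values are known, and they can serve as ancillas for the tree circuit. This is the principle of conditionally clean ancillas [4, 10]. The test adapts the borrowed-qubit ladder of [8].

**Theorem 3.** *For $m\ge1$ and $n\ge2m+2$, the heavy-hex layout admits an exact Clifford+T n-bit Toffoli gate with $m$ clean ancillas, all returned to $|0\rangle$, and at most $8n-4m-9$ double-qubit gates. The count is $8n-4m-13$ unless 3 divides $n-2m+1$.*

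*Proof.* Write $n-2m+1=3d+r$, with $d\ge1$ and $r\in\{0,1,2\}$. Take consecutive hubs $h_0,\dots,h_{d+m-1}$ in one row, and let $\ell_j$ be the link between $h_j$ and $h_{j+1}$. Place the $n$ inputs on:

- the hubs $h_1,\dots,h_d$;
- all $2(d+m-1)+1$ links of $h_1,\dots,h_{d+m-1}$;
- $r$ further links $x_1,\dots,x_r$ of $h_0$.

The remaining $m$ hubs are clean. Put $p_j=h_jh_{j+1}\cdots h_d$.

**Step 1: Propagate the product of the hubs.** We construct monomial circuits $W_j$, acting on the path from $\ell_{j-1}$ to $h_d$, that map $\ell_{i-1}\mapsto\ell_{i-1}\oplus p_i$ for $j\le i\le d$ and preserve all other values. Start with $W_d=CX(h_d\to\ell_{d-1})$.

Let $E_j$ apply $C_{h_j}(H)$ to $\ell_{j-1}$ and then exchange these two qubits. It costs two double-qubit gates, because a CX followed by a SWAP equals two CX gates. Define

$$B_j=\{CZ(h_j,\ell_j),\ W_{j+1},\ CZ(h_j,\ell_j)\},\qquad W_j=\{E_j,\ B_j,\ E_j^\dagger\}.$$

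The two CZ gates see values of $\ell_j$ that differ by $p_{j+1}$. So $B_j$ performs $W_{j+1}$ and applies $Z^{p_{j+1}}$ to $h_j$. Conjugation by $E_j$ turns this Z into an operation on $\ell_{j-1}$, namely X if $h_j=1$ and Z otherwise. Hence $\ell_{j-1}$ is flipped exactly when $h_jp_{j+1}=p_j=1$, as required. The circuit $W_1$ costs $6d-5$.

**Step 2: Record the test on $h_0$.** The circuit $B_0$ applies $Z^{p_1}$ to $h_0$.

- If $r=0$, enclose $B_0$ in H gates on $h_0$.
- If $r=1$, substitute $B_0$ for the central gate of $M$, with $a=x_1$.
- If $r=2$, substitute $B_0$ for the central gate of $G$, with $a=x_1$ and $c=x_2$. Enclose the result in two gates $CX(\ell_0\to h_0)$, which together add $p_1$ and cancel the linear term of $G$.

In each case $h_0=p_1x_1\cdots x_r$. The cost beyond $W_1$ is $w_r$, where $(w_0,w_1,w_2)=(2,4,8)$.

**Step 3: Compute the AND of the links.** Apply X to $h_1,\dots,h_d$ and to $\ell_0,\dots,\ell_{d-1}$. Then run the tree circuit on $h_1,\dots,h_{d+m-1}$ with root link $\ell_0$.

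If $h_0=1$, every $p_i$ equals 1. The X gates then clear the hubs and restore the links, so $\ell_0$ receives the AND of those links by Lemma 2. If $h_0=0$, the circuit is still monomial and $h_0$ stays 0. In both cases the final product $h_0\ell_0$ is the AND of all inputs.

**Step 4: Apply the phase.** Apply $CZ(h_0,\ell_0)$ and invert the preceding circuit. Eq. (2) gives $C^{n-1}Z$ exactly. The number of double-qubit gates is

$$2\big[(6d-5)+w_r+6(d+m-1)\big]+1=8n-4m-13+(2w_r-8r).$$

The last term is 4 for $r=0$, and 0 for $r=1,2$. ∎

### 2.6 Native gates of IBM QPUs

The quantum cost (QC) of [1] counts all X, $\sqrt X$, RZ, and ECR gates. We bound it for the AND gates, for every choice of ECR directions on the device.

Each of our double-qubit gates has the form $I-\frac12(I-\rho)\otimes(I-\sigma)$, for two reflections $\rho$ and $\sigma$. Up to a phase and rotations about these two axes, it equals $e^{\pm i\pi\rho\otimes\sigma/4}$ with either sign. The native gate is $\mathrm{ECR}=(X\otimes I)\,e^{-i\pi Z\otimes X/4}$.

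We compile from left to right, tracking a pending change of basis on each qubit. Before each double-qubit gate, we turn its axes to $\pm Z$ and $\pm X$, in the order that the coupler requires. One ECR then performs the gate. The leftover rotations join the pending changes of basis, and both axes remain aligned up to sign. At the end of a block we turn every logical Z-axis back to $+Z$, which leaves only relative phases.

Any axis can be aligned with at most four gates. An RZ brings it to the XZ-plane, a $\sqrt X$ to the XY-plane, and a second RZ to X or $\pm Y$. If needed, a last $\sqrt X$ takes $\pm Y$ to Z. Moving between $\pm Z$ and $\pm X$ takes two gates.

A qubit used only as a control therefore costs at most four gates per block. A target of $j$ double-qubit gates costs at most $4(j+1)$. In $F$, the link $b$ costs at most $2+4+4$. Hence

$$QC(M)\le3+16+8=27,\qquad QC(F')\le6+28+12=46,\qquad QC(F)\le6+28+18=52. \tag{5}$$

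The AND gate of Theorem 1 thus has $QC\le26n-51$.

### 2.7 Optimality of the basic blocks

Song and Klappenecker [11] proved that the Margolus gate needs three CX gates. The next bound also covers three inputs, and it permits arbitrary ancillas and leftover states.

**Theorem 4.** *Suppose a heavy-hex circuit of single-qubit and ECR gates, with any number of clean ancillas, leaves the AND of $k$ input bits on some output qubit with certainty. Then it has at least three ECR gates if $k=2$, and at least six if $k=3$.*

*Proof.* Replace ECR by the locally equivalent CZ. The shortest heavy-hex cycle has length 12, so the couplers used by a counterexample form a forest. We prove the bounds for all forests, first for $k=2$. Take a circuit with the least number $g$ of CZ gates, and discard the components that do not contain the output.

*Couplers used once.* Such a coupler splits the tree into a near side, containing the output, and a far side. The far side acts on the near side only by applying $Z^z$, where the distribution of the bit $z$ depends on the far inputs. If there were no far inputs, we could fix $z$ and delete the gate.

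Set the near inputs to 1. The values of $z$ possible when all far inputs are 1 must be disjoint from those possible otherwise. So $z$ is the AND or the NAND of the far inputs. By minimality, the far side does not hold all inputs. If it holds two of three, the circuit splits into two circuits for $k=2$, and $g\ge6$.

We may therefore assume that each far side is a single input qubit, which applies Z when it is 0 and I when it is 1. Call this gate a "read". Let there be $s$ reads, and call the other $N$ qubits the "register". Every register coupler is used at least twice, so

$$g\ge s+2(N-1). \tag{6}$$

*Counting dimensions.* At any time, let $A$ be the register state when all inputs seen so far are 1. Let $D$ be the span of the register states for all other assignments. Setting the unread inputs to 1 shows that $A\perp D$.

Initially $\dim D=2^{k-s}-1$. A read replaces $D$ by $D+ZD+\mathbb C\,ZA$. Since $ZD\perp A$, we have $ZA\perp D$, so the dimension grows. Finally $D$ lies in the subspace with output 0. Hence

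$$2^{k-s}-1+s\le2^{N-1}. \tag{7}$$

For $k=2$ and $s=0,1,2$, Eqs. (6) and (7) give $g\ge4,3,4$. For $k=3$ and $s=0,1,2,3$, they give $g\ge6,5,6,7$. It remains to exclude $k=3$ with one read and four CZ gates on a register of two inputs and one ancilla.

*The remaining case.* Work just before the read, and let $Z$ be the operator that it may apply. Let $R_1$ be the ancilla's Pauli-Z evolved forward to this time, and let $R_2$ be the output's Pauli-Z evolved backward through the later register gates.

The $+1$ eigenspace of $R_1$ is $D\oplus\mathbb CA$, with $\dim D=3$. That of $R_2$ is four-dimensional and contains $D$, $ZD$, and $ZA$, so it equals $D\oplus\mathbb C\,ZA$. Since $ZD\perp ZA$, we get $ZD=D$.

Thus each $R_i$ is $+1$ on $D$, anticommutes with $Z$ on the plane spanned by the orthogonal vectors $A$ and $ZA$, and is $-1$ on the remaining space. Because $\dim D$ is odd,

$$\operatorname{rank}[R_i,Z]=2,\qquad \operatorname{tr}(R_iZ)=2\operatorname{tr}(Z|_D)\ne0. \tag{8}$$

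At most two register CZ gates lie on one of the two sides of the read. Evolve the corresponding $R_i$ and $Z$ to a time between these gates. This gives operators $P$ and $Q$ satisfying Eq. (8), each a single-qubit reflection conjugated by at most one CZ and by single-qubit gates. Each therefore applies one of two reflections to one qubit, selected by a basis of another qubit.

If $P$ and $Q$ use the same pair of qubits, their commutator has rank divisible by four. Indeed, it anticommutes with $P$, so its rank on that pair is even, and the idle qubit doubles the rank. Hence the two pairs share exactly one qubit.

Both operators must apply their reflections to the shared qubit, since otherwise $\operatorname{tr}(PQ)=0$. Their commutator then consists of four blocks $[\rho_e,\sigma_f]$, with $e,f\in\{0,1\}$, each of rank 0 or 2. Exactly three blocks vanish by Eq. (8). But commuting reflections are equal up to sign, so the fourth block vanishes too, a contradiction. ∎

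## 3 RESULTS

All our counts are derived analytically; no simulation, transpiler, or hardware run is reported. Table 2 compares the Boolean gates with Table 8 of [1], and Table 3 compares the exact Toffoli gates.

**Table 2.** Boolean gates on the heavy-hex layout. Our QC entries follow from Eq. (5). The POS/SOP row keeps the three-block structure of [1].

| Gate | ECR in [1] | Ancillas in [1] | QC in [1] | Our ECR | Our ancillas | Our QC |
|---|:-:|:-:|:-:|:-:|:-:|:-:|
| 3-bit AND | 3 | 0 | 37 | 3 | 0 | ≤ 27 |
| 4-bit AND | 6 | 1 | 57 | 6 | 0 | ≤ 46 |
| 5-bit AND | 9 | 2 | 90 | 9 | 1 | ≤ 79 |
| 5-bit POS/SOP | 9 | 2 | 90 | 9 | 2 | ≤ 81 |
| *n*-bit AND, $n>5$ | – | – | – | $3n-6$ | $\lfloor(n-3)/2\rfloor$ | $\le26n-51$ |

**Table 3.** Double-qubit gates in the exact *n*-bit Toffoli gate.

| Construction | Layout | Clean ancillas | Count | $n=5$ | $n=8$ | $n=16$ | $n=32$ |
|---|---|:-:|:-:|:-:|:-:|:-:|:-:|
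| Ye and Palsberg [7] | line or heavy-hex | 1 | $10n-22$ | 28 | 58 | 138 | 298 |
| **Theorem 3** | heavy-hex | 1 | $\le8n-13$ | 23 | 47 | 115 | 239 |
| **Theorem 2** | heavy-hex | $\lfloor(n-1)/2\rfloor$ | $6n-11$ | 19 | 37 | 85 | 181 |
| Maslov [3] | all-to-all | $\lceil(n-3)/2\rceil$ | $6n-12$ | 18 | 36 | 84 | 180 |

Three points follow from these tables.

1. The count $3n-6$ of CALA-*n* extends to every $n$ on the existing layout. By Eq. (3), trees of its 3-bit blocks cannot achieve this. For $n\le5$ the ECR counts are unchanged, and the savings are in ancillas and single-qubit gates.
2. With the same single ancilla, Theorem 3 uses fewer gates than [7] for every $n\ge5$. It relies on the branching of the heavy-hex layout, so it does not improve their result on a plain line.
3. Theorem 2 lowers the leading coefficient to 6. It uses one more double-qubit gate, and at most one more ancilla, than the all-to-all circuit of [3].

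We do not prove that these gate counts are optimal for general $n$. The best general lower bound known to us for the exact gate is $2n$ CX gates [12]. However, saving two more gates in Theorem 2 would also break the all-to-all record of $6n-12$.

## 4 CONCLUSION

The five-qubit limit of CALA-*n* comes from its building block, and the heavy-hex layout does not impose it. The in-place AND gate absorbs two further controls with six double-qubit gates and leaves its result next to the following hub. It yields *n*-bit AND gates with $3n-6$ double-qubit gates, exact Toffoli gates with $6n-11$, and exact controlled-$\sqrt X$ and Fredkin gates with $6n-10$. With one clean ancilla, it yields exact Toffoli gates with at most $8n-13$. It remains open whether a constant number of ancillas suffices for $6n+O(1)$ gates on this layout, and whether $3n-6$ is optimal for $n\ge5$.
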